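\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\croc}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\title[Scaling Limits of a Bi-Modal CRN]{Short Proofs of the Scaling Limits
of a Bi-Modal Stochastic Chemical Reaction Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laurence and Robert have described how a stochastic chemical reaction network
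with two species comes back from a large initial state. Along one axis the
decay is linear and deterministic; along the other it is given by an explosive
Markov process with multiplicative jumps. We give short, self-contained proofs
of both limits. The first follows from one explicit martingale. For the second,
the time needed to descend to a given level is a sum of independent random
variables, and its limit is read from a Riemann sum. No averaging principle or
random time change is used. The second limit is obtained for finite-dimensional
marginals, which implies the known convergence of occupation measures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about the stochastic chemical reaction network (CRN)
\begin{equation}\label{CRN}
\emptyset \xrightleftharpoons[\kappa_1]{\kappa_0} S_1{+}S_2,\qquad
pS_1{+}S_2 \xrightleftharpoons[\kappa_3]{\kappa_2} pS_1{+}2S_2,
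\end{equation}
with mass action kinetics, an integer $p\ge2$ and fixed positive rate constants.
The numbers of copies of the two species form a Markov process
$(X(t))=(X_1(t),X_2(t))$ on $\N^2$. The second pair of reactions is switched off
when $X_2=0$ and when $X_1<p$, so that the return from a large state is slow
near both axes, for two different reasons.

\subsection{The Two Scaling Limits}
Define the constants
\begin{equation}\label{Const}
\rho=\frac{\kappa_2}{\kappa_3},\quad c=\kappa_0(e^\rho-1),\quad
r=\frac{\kappa_0}{(p-1)!}\left(\frac{\kappa_0}{\kappa_1}\right)^{p-1},\quad
\delta=\frac{\kappa_3(p-1)!}{\kappa_1}.
\end{equation}
The main result of Laurence and Robert~\cite[Section~5.2]{LR} is the bi-modal
behavior of this CRN. It consists of two theorems, for $\alpha>0$ and
$N\to+\infty$.
\begin{enumerate}
\item \emph{Horizontal axis.} If $X_1(0)\sim\alpha N$ and $X_2(0)$ is fixed,
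then $(X_1(Nt)/N)$ converges to $(\alpha-ct)$ on the time interval
$[0,\alpha/c)$.
\item \emph{Vertical axis.} If $X_1(0)<p$ and $X_2(0)\sim\alpha N$, then the
occupation measure of $(X_2(N^{p-1}t)/N)$ converges in distribution to that of
the explosive Markov process $(U(t))$ starting from $\alpha$ with generator
\begin{equation}\label{GenA}
\mathcal{A}(f)(v)=\frac{r}{v^{p-1}}\int_0^1\left(f(vu^\delta)-f(v)\right)\diff u.
\end{equation}
\end{enumerate}
They are proved below as Theorems~\ref{ThH} and~\ref{ThV}, without using any
result of~\cite{LR}.

\subsection{Earlier Work}
To our knowledge, the only previous proofs are those of~\cite{LR}. For~(a), an
auxiliary process is built by deleting the visits to the axis, and an averaging
principle is proved for it with the method of Kurtz~\cite{Kurtz}. The deleted
periods are then restored by a random time change, and limit theorems are
established for this time change and for its inverse. For~(b), the path is cut
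into cycles, one for each jump of the limit. A cycle is analyzed with a time
change and a geometric number of sub-cycles, and the cycles are assembled by an
induction on joint Laplace transforms of three variables.

The techniques used here are known in other settings. The product-form measure
of Section~\ref{SecRec} is a case of Anderson, Craciun and Kurtz~\cite{ACK}.
Non-explosion and positive recurrence, which we recover on the way, also follow
from Anderson et al.~\cite{ACKK}; see Agazzi et al.~\cite{AACLM} for all weakly
reversible CRNs with two species. Correcting a test function by the solution of
a Poisson equation is the classical perturbed test function method, see Kang,
Kurtz and Popovic~\cite{KKP} for CRNs. Obtaining the limit of a process by
inverting its passage times is usual for directed trap models, see
Zindy~\cite{Zindy}. Lists of dominant paths near an axis are used by Fan, Kim
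and Yuan~\cite{FKY} to bound mixing times of CRNs from below. Our contribution
is to find a test function and a path decomposition for the CRN~\eqref{CRN}
that reduce (a) and (b) to short calculations.

\subsection{Overview of the Paper}
Section~\ref{SecModel} introduces the model and the one estimate common to both
limits: by reversibility, the norm of the state does not grow by an amount of
order $N$ in polynomial time.

In Section~\ref{SecH}, we write down a function which differs from $x_1$ by a
bounded quantity and whose drift is $-c$ up to a negligible error. Doob's
inequality then gives~(a).

In Section~\ref{SecV}, the path is cut at deterministic levels, namely at its
successive visits to $(p,n)$, $(p,n-1)$, \ldots{} The pieces are exactly
independent. The $n$th one has a negligible duration unless the process falls
into a trap, which happens with probability about $1/(\delta n)$. In the limit
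the traps have intensity $\diff v/(\delta v)$, which is the intensity of the
Poisson process of the states visited by $(U(t))$. This gives~(b).

The textbook facts that we use are stated in the Appendix.

\section{The Mathematical Model}\label{SecModel}
\subsection{Law of Mass Action}
Let $e_1$, $e_2$ be the unit vectors of $\N^2$, $\|x\|=x_1+x_2$ and
$m^{(p)}=m(m-1)\cdots(m-p+1)$. The transitions of $(X(t))$, with their rates
$q(x,\cdot)$ and the names we give them, are
\[
x\longrightarrow x+\left\{
\begin{array}{lll}
e_1+e_2 & \kappa_0 & \text{(arrival)},\\
-e_1-e_2 & \kappa_1x_1x_2 & \text{(removal)},\\
e_2 & \kappa_2x_1^{(p)}x_2 & \text{(birth)},\\
-e_2 & \kappa_3x_1^{(p)}x_2(x_2-1) & \text{(death)}.
\end{array}\right.
\]
For a function $F$, define
\[
\Q F(x)=\sum_{x'}q(x,x')\left(F(x')-F(x)\right),\qquad
\Gamma F(x)=\sum_{x'}q(x,x')\left(F(x')-F(x)\right)^2.
\]
The letter $C$ denotes a constant which does not depend on $N$ and may change
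from line to line.

\subsection{Reversibility and Positive Recurrence}\label{SecRec}
With $\nu=\kappa_0/(\kappa_1\rho)$, the finite measure
\[
\pi(x)=\frac{\nu^{x_1}}{x_1!}\,\frac{\rho^{x_2}}{x_2!}
\]
satisfies the detailed balance equations $\pi(x)q(x,x')=\pi(x')q(x',x)$.

\begin{proposition}\label{Confine}
For $0<y<z$,
\[
\lim_{N\to+\infty}\ \sup_{\|x\|\le yN}
\P_x\left(\|X(t)\|>zN\text{ for some }t\le N^p\right)=0.
\]
The process $(X(t))$ is non-explosive, irreducible and positive recurrent.
\end{proposition}
\begin{proof}
Set $n=\lfloor yN\rfloor$ and $m=\lfloor zN\rfloor$. Let $(X'(t))$ be the chain
on the finite set $\{\|x\|\le m\}$ obtained by suppressing the jumps leaving
this set. It can be taken equal to $(X(t))$ until $(X(t))$ exits. By detailed
balance, the restriction of $\pi$ is invariant for $(X'(t))$, hence
\[
\P_x(X'(t)=x')\le\pi(x')/\pi(x).
\]
An exit can only occur from a state of norm $m-1$ or $m$, at a rate at most
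$CN^{p+2}$. The states of norm $k$ have total mass $(\nu+\rho)^k/k!$, and
$\pi(x)\ge\min(1,\nu,\rho)^n/n!$ when $\|x\|\le n$. The probability of an exit
by time $N^p$ is therefore at most
\[
N^{2p+2}C^N\frac{n!}{(m-1)!}\le N^{2p+2}C^Nn^{-(m-1-n)}
=e^{-(z-y+o(1))N\ln N}.
\]
This proves the limit and, by fixing $x$, non-explosion.

From any state, $p$ arrivals lead to $\{x_1\ge p,\,x_2\ge1\}$, births or deaths
then lead to $\{x_1=x_2\}$, and removals lead to the origin. As every
transition can be reversed, the process is irreducible. It is positive
recurrent by Fact~\ref{FRec} of the Appendix.
\end{proof}

\section{A Scaling Picture}
\subsection{Horizontal Axis}\label{SecH}
Set $d_0=0$ and, for $k\ge1$,
\[
d_k=\frac{\kappa_1}{\kappa_3}\int_0^1u^{k-1}e^{\rho(1-u)}\diff u,
\quad\text{so that}\quad 0\le d_k\le\frac{C}{k}.
\]
Integrating the derivative of $u^{k-1}e^{\rho(1-u)}$ over $[0,1]$ gives
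\begin{equation}\label{Poisson}
\kappa_3(k-1)d_{k-1}-\kappa_2d_k=\kappa_1\left(1-e^\rho\ind{k=1}\right),
\qquad k\ge1.
\end{equation}

\begin{definition}[Test Function]
For $x_1\ge p$, let $w(x_1)=x_1^{(p)}/x_1$ and
\[
F(x)=x_1-e^\rho\ind{x_2\ge1}-G(x),\quad\text{with}\quad
G(x)=\frac{1}{w(x_1)}\sum_{0\le k<x_2}d_k.
\]
\end{definition}
The term $G$ is chosen so that births and deaths cancel the large drift due to
removals.

\begin{proposition}\label{Drift}
Let $0<\eps<K$ and $B_N=\{x: x_1\ge\eps N,\ \|x\|\le KN\}$. For $N$ large and
$x\in B_N$,
\[
|\Q F(x)+c|\le C\,\frac{x_1x_2}{N},\qquad \Gamma F(x)\le C(1+x_1x_2).
\]
Furthermore $|F(x)-x_1|\le C$ for all $x$ in $B_N$ or one jump away from it.
\end{proposition}
\begin{proof}
For $x$ in $B_N$ or one jump away, $w(x_1)\ge x_1-1\ge\eps N/2$ since $p\ge2$,
and the sum defining $G$ has $O(N)$ bounded terms. So $G$ is bounded, which is
the last claim. The identity
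\[
G(x+e_1+e_2)-G(x)=\frac{d_{x_2}}{w(x_1+1)}-\frac{p-1}{x_1}\,G(x)
\]
then shows that an arrival or a removal from $B_N$ changes $G$ by $O(1/N)$.

If $x_2=0$, only an arrival can occur and it leaves $G$ equal to $0$. Hence
$\Q F(x)=\kappa_0(1-e^\rho)=-c$ and $\Gamma F(x)\le C$.

If $x_2=k\ge1$, then
\begin{multline*}
\Q F(x)=\kappa_0+(\kappa_0+\kappa_1x_1x_2)\,O(1/N)\\
+x_1x_2\left[\kappa_3(k-1)d_{k-1}-\kappa_2d_k
-\kappa_1\left(1-e^\rho\ind{k=1}\right)\right].
\end{multline*}
The bracket vanishes by Relation~\eqref{Poisson}, and $1\le x_1x_2/(\eps N)$,
which gives the first estimate. The jumps of $F$ from $B_N$ are bounded, so
their squares are at most $C$ times their absolute values, and
\[
\Gamma F(x)\le C(\kappa_0+\kappa_1x_1x_2)
+Cx_1x_2\left(\kappa_2d_k+\kappa_3(k-1)d_{k-1}\right)\le C(1+x_1x_2).\qedhere
\]
\end{proof}

\begin{theorem}\label{ThH}
Let $(X^N(t))$ start from $x^N$, with $x_1^N/N\to\alpha>0$ and $x_2^N=O(N)$.
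For every $T<t_\infty=\alpha/c$,
\[
\lim_{N\to+\infty}\ \sup_{t\le T}
\left|\frac{X_1^N(Nt)}{N}-\alpha\left(1-\frac{t}{t_\infty}\right)\right|=0
\quad\text{in probability.}
\]
\end{theorem}
\begin{proof}
Take $0<\eps<\alpha-cT$ and $K$ such that $\|x^N\|\le KN/2$ for all $N$. Let
$\tau$ be the minimum of $NT$ and the exit time from $B_N$. The drift of the
function $x_1$ is $\kappa_0-\kappa_1x_1x_2$ and $X_1^N(\tau)\ge0$, so Dynkin's
formula (Fact~\ref{FDyn}) gives
\begin{equation}\label{Balance}
\kappa_1\E\left(\int_0^\tau X_1^N(s)X_2^N(s)\diff s\right)
\le x_1^N+\kappa_0NT\le CN.
\end{equation}
Let $(M(t))$ be the Dynkin martingale of $F$ stopped at $\tau$. By
Proposition~\ref{Drift} and Relation~\eqref{Balance},
\[
\E\left(\int_0^\tau\left|\Q F(X^N(s))+c\right|\diff s\right)\le C,\qquad
\E\left(M(\tau)^2\right)\le CN.
\]
Since $|F(x)-x_1|\le C$, Doob's inequality yields
\begin{equation}\label{Rate}
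\E\left(\sup_{t\le\tau}\left|X_1^N(t)-x_1^N+ct\right|\right)\le C\sqrt N.
\end{equation}
If $\tau<NT$, then $\|X^N(\tau)\|>KN$ or $X_1^N(\tau)<\eps N$. The first event
has a vanishing probability by Proposition~\ref{Confine}. So has the second,
because it forces the supremum in Relation~\eqref{Rate} to be at least
$(\alpha-cT-\eps+o(1))N$. Hence $\P(\tau=NT)\to1$, and Relation~\eqref{Rate}
proves the theorem.
\end{proof}
In~\cite{LR}, $x_2^N$ is constant, and the limit is displayed as
$1-t/t_\infty$, which is its value for $\alpha=1$.

\subsection{Vertical Axis}\label{SecV}
From now on the initial state is $(a,x_2^N)$, with $a<p$ and
$x_2^N/N\to\alpha>0$.

\subsubsection{Traps}
For $n>p$, the \emph{trap} at level $n$ is the set
$\{(k,n-p+k):0\le k<p\}$. Only arrivals and removals occur there, so the only
way out is the state $(p,n)$. Let $S_n$ be the hitting time of $(p,n)$ and, for
$0\le k\le p$ and $u\ge0$,
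\[
\phi_{n,k}(u)=\E_{(k,n-p+k)}\left(\exp\left(-uS_n/n^{p-1}\right)\right).
\]
The following exponential limit is also stated in~\cite{LR}.

\begin{lemma}\label{Trap}
For $k<p$, $\phi_{n,k}(u)$ converges to $r/(r+u)$ as $n\to+\infty$, uniformly
for $u$ in compact subsets of $\R_+$.
\end{lemma}
\begin{proof}
These functions are monotone and the limit is continuous, so it is enough to
consider a fixed $u>0$. Write $s=u/n^{p-1}$, $\phi_k=\phi_{n,k}(u)$ and
$\Delta_k=\phi_{k+1}-\phi_k$, with $\Delta_{-1}=0$. Conditioning on the first
jump gives
\[
\kappa_0\Delta_k=\kappa_1k(n-p+k)\Delta_{k-1}+s\phi_k,\qquad 0\le k<p.
\]
By induction on $k<p$, as $n\to+\infty$,
\[
\phi_k\sim\phi_0\quad\text{and}\quad
\Delta_k\sim\phi_0\,\frac{s}{\kappa_0}\,k!\left(\frac{\kappa_1n}{\kappa_0}\right)^k.
\]
Indeed, this is exact for $k=0$. If it holds for $k-1$, then
$\Delta_{k-1}/\phi_0=O(n^{k-p})$ vanishes, so that $\phi_k\sim\phi_0$, and the
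term $s\phi_k$ of the recursion is negligible. For $k=p-1$ we get
$\Delta_{p-1}\sim\phi_0u/r$, and therefore $1=\phi_p\sim\phi_0(1+u/r)$.
\end{proof}

The \emph{passage} at level $n$ is the path of the process started from $(p,n)$
up to the hitting time $\theta_n$ of $(p,n-1)$. This time is finite by
recurrence.

\begin{lemma}\label{Passage}
With probability $1-O(n^{-2})$, the inequality $X_2\ge n-p$ holds during the
whole passage at level $n$. Uniformly in $s\in[0,1]$,
\[
\E\left(e^{-s\theta_n}\right)
=1-\frac{1-\phi_{n,p-1}(sn^{p-1})}{\delta n}+O(n^{-2}).
\]
\end{lemma}
\begin{proof}
The total jump rate at $(p,n)$ is $\kappa_3p!\,n^2(1+O(1/n))$. The next jump is
a removal with probability $1/(\delta n)+O(n^{-2})$, a birth with probability
$O(1/n)$, an arrival with probability $O(n^{-2})$, and a death otherwise.
Consider the three following forms of the passage:
\begin{enumerate}
\item a death;
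\item a birth followed by two deaths;
\item a removal, a stay in the trap until the return to $(p,n)$, and a death.
\end{enumerate}
Any other form begins either with an arrival, or with a birth or a removal
after which one of the prescribed deaths fails to be the next jump. Such a
failure has conditional probability $O(1/n)$. The other forms have thus a total
probability $O(n^{-2})$, and form~(c) has probability
$1/(\delta n)+O(n^{-2})$.

In the three forms $X_2\ge n-p$. The time they spend outside the trap consists
of at most three holding times with mean $O(n^{-2})$, so discarding it changes
the Laplace transform by $O(n^{-2})$. What is left is $0$ in forms~(a) and~(b).
In form~(c), by the strong Markov property, it has the law of $S_n$ starting
from $(p-1,n-1)$.
\end{proof}

\subsubsection{Passage Times}
As in~\cite{LR}, the limit is constructed from its jump chain.

\begin{definition}[Limiting Process]\label{DefU}
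Let $(E_i)$ and $(E_i')$ be independent exponential random variables with
parameter $1$ and, for $i\ge0$,
\[
V_i=\alpha e^{-\delta(E_1+\cdots+E_i)},\qquad W_i=V_i^{p-1}E_i'/r.
\]
The process $(U(t))$ stays at $V_0=\alpha$ for a time $W_0$, then at $V_1$ for
a time $W_1$, and so on. It is equal to $0$ from the time $\zeta=\sum_iW_i$ on.
\end{definition}
Since $e^{-E_i}$ is uniform on $[0,1]$, this is the Markov process with
generator~\eqref{GenA}. Its explosion time $\zeta$ is finite, $\E(\zeta)$ being
a convergent geometric series. For $y>0$ and $t\ge0$,
\begin{equation}\label{Inverse}
U(t)>y\iff H(y)>t,\quad\text{where}\quad H(y)=\sum_{i\ge0}W_i\ind{V_i>y}.
\end{equation}

We now define the analogue of $H$ for the CRN. The initial state is in the trap
at level $n_N=x_2^N+p-a$. Let $\sigma_{n_N}$ be the hitting time of $(p,n_N)$
and, for $p<n\le n_N$, let $\sigma_{n-1}$ be the first visit to $(p,n-1)$ after
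$\sigma_n$. By the strong Markov property, $\sigma_{n_N}$ and the increments
$\sigma_{n-1}-\sigma_n$ are \emph{independent}, and $\sigma_{n-1}-\sigma_n$ has
the law of $\theta_n$. For $N$ large, set
\[
H_N(y)=\sigma_{\lfloor yN\rfloor}/N^{p-1}\ \text{ if }0<y<\alpha,\qquad
H_N(y)=0\ \text{ if }y\ge\alpha.
\]

\begin{proposition}\label{ConvH}
The finite-dimensional marginals of $(H_N(y),y>0)$ converge in distribution to
those of $(H(y),y>0)$.
\end{proposition}
\begin{proof}
Fix $\xi>0$ and let $\psi(v)=1-r/(r+\xi v^{p-1})$. By Lemma~\ref{Trap},
$\sigma_{n_N}/N^{p-1}$ converges in distribution to $W_0$. Let
$0<y<z\le\alpha$, and let $\ell<m\le n_N$ be integers with $\ell/N\to y$ and
$m/N\to z$. Lemmas~\ref{Trap} and~\ref{Passage} give, with an $o(1)$ uniform
in $n$,
\begin{multline}\label{Riemann}
\E\left(\exp\left(-\xi\,\frac{\sigma_\ell-\sigma_m}{N^{p-1}}\right)\right)
=\prod_{\ell<n\le m}\left(1-\frac{\psi(n/N)+o(1)}{\delta n}\right)\\
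\longrightarrow\exp\left(-\int_y^z\psi(v)\frac{\diff v}{\delta v}\right).
\end{multline}
On the other hand, $(V_i,i\ge1)$ is the image of a Poisson process with rate
$1$ by the map $t\mapsto\alpha e^{-\delta t}$. It is thus a Poisson process on
$(0,\alpha)$ with intensity $\diff v/(\delta v)$, and
$\E(e^{-\xi W_i}\mid V_i)=1-\psi(V_i)$. By Campbell's formula
(Fact~\ref{FPoi}), the limit in Relation~\eqref{Riemann} is the Laplace
transform of $\sum_{i\ge1}W_i\ind{y<V_i\le z}$. For disjoint intervals $(y,z]$
these sums are independent, and they are independent of $W_0$.

Hence $H_N$ and $H$ are both sums of an initial term and of increments, all
independent, and each term of $H_N$ converges in distribution to the
corresponding term of $H$.
\end{proof}

\subsubsection{Convergence of the Scaled Process}
Let $Y_N(t)=X_2^N(N^{p-1}t)/N$. The occupation measures $\Lambda_N$ and
$\Lambda_\infty$ on $\R_+^2$ are defined by
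\[
\croc{\Lambda_N,f}=\int_0^{+\infty}f(t,Y_N(t))\diff t,\qquad
\croc{\Lambda_\infty,f}=\int_0^{+\infty}f(t,U(t))\diff t.
\]

\begin{theorem}\label{ThV}
Let $(X^N(t))$ start from $(a,x_2^N)$, with $a<p$ and $x_2^N/N\to\alpha>0$.
The finite-dimensional marginals of $(Y_N(t),t\ge0)$ converge in distribution
to those of $(U(t),t\ge0)$.

For every bounded continuous function $f$ on $\R_+^2$ vanishing outside some
$[0,T]\times\R_+$, the sequence $(\croc{\Lambda_N,f})$ converges in
distribution to $\croc{\Lambda_\infty,f}$. In particular $(\Lambda_N)$
converges in distribution to $\Lambda_\infty$.
\end{theorem}
\begin{proof}
Fix $t\ge0$ and $0<\eps<y$. We claim that, with probability tending to $1$,
\begin{equation}\label{Sandwich}
H_N(y+\eps)>t\ \Longrightarrow\ Y_N(t)>y\ \Longrightarrow\ H_N(y-\eps)>t.
\end{equation}
For the first implication we may assume that $y+\eps<\alpha$. Let
$\ell=\lfloor(y+\eps)N\rfloor$. By Lemma~\ref{Passage}, outside an event of
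probability $\sum_{n>\ell}O(n^{-2})=O(1/N)$, we have $X_2^N\ge\ell-p>yN$ up to
time $\sigma_\ell$.

For the second, consider the stopping time $N^{p-1}H_N(y-\eps)$. The state at
this time is $(p,\lfloor(y-\eps)N\rfloor)$ if $y-\eps<\alpha$, and the initial
state otherwise. In both cases its norm is at most $(y-\eps/2)N$ for $N$ large.
By Proposition~\ref{Confine} and the strong Markov property, with probability
tending to $1$ the norm does not exceed $yN$ during the next
$N^p\ge tN^{p-1}$ units of time. On this event, $H_N(y-\eps)\le t$ implies
$Y_N(t)\le y$. The claim is proved.

For any finite family of $t_i\ge0$ and $z_i>0$, Proposition~\ref{ConvH} and
Relation~\eqref{Inverse} give
\[
\lim_{N\to+\infty}\P\left(H_N(z_i)>t_i,\ \forall i\right)
=\P\left(U(t_i)>z_i,\ \forall i\right).
\]
Indeed, both sides are $0$ if some $z_i\ge\alpha$, and otherwise the $H(z_i)$
have no atom because of the independent exponential term $W_0$. For $y_i>0$,
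take $z_i=y_i\pm\eps$, use Relation~\eqref{Sandwich} and let $\eps$ go to $0$.
All limit points of $\P(Y_N(t_i)>y_i,\ \forall i)$ then lie between
\[
\P\left(U(t_i)>y_i,\ \forall i\right)\quad\text{and}\quad
\P\left(U(t_i)\ge y_i,\ \forall i\right).
\]
As the family is arbitrary and the variables are non-negative, the
finite-dimensional marginals converge.

Finally, for $f$ as in the statement and $k\ge1$, Fubini's theorem and
dominated convergence give
\[
\E\left(\croc{\Lambda_N,f}^k\right)
=\int_{[0,T]^k}\E\left(\prod_{i=1}^kf(t_i,Y_N(t_i))\right)\diff t_1\cdots\diff t_k
\longrightarrow\E\left(\croc{\Lambda_\infty,f}^k\right).
\]
The variables $\croc{\Lambda_N,f}$ are bounded by $T\|f\|_\infty$, so they
converge in distribution. Fact~\ref{FMes} gives the convergence of
$(\Lambda_N)$.
\end{proof}

In~\cite{LR} the normalization is $\alpha=1$, and the test functions are
continuous with compact support in $\R_+\times(0,1]$. They have to be extended
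to $v>1$, since $Y_N$ may exceed $1$, for instance during the whole first stay
in a trap. With $f(t,v)=f(t,1)$ for $v>1$ and $f(t,0)=0$, they are all covered
by Theorem~\ref{ThV}.

\appendix
\section{Classical Tools}
\renewcommand{\theenumi}{\arabic{enumi}}
\begin{enumerate}
\item\label{FRec} \emph{Positive recurrence.} An irreducible non-explosive
Markov jump process on a countable set is positive recurrent if its balance
equations have a positive summable solution. See~\cite[Theorem~3.5.3]{Norris}.

\item\label{FDyn} \emph{Dynkin's formula.} Let $\tau$ be the minimum of a
constant and the exit time of $(X(t))$ from a finite set, and let $F$ be
defined on this set and on the states one jump away. Then
\[
M(t)=F(X(t\wedge\tau))-F(X(0))-\int_0^{t\wedge\tau}\Q F(X(s))\diff s
\]
is a martingale, and $\E(M(\tau)^2)=\E\int_0^\tau\Gamma F(X(s))\diff s$. By
Doob's inequality, $\E(\sup_tM(t)^2)\le4\E(M(\tau)^2)$. See~\cite{DN}.

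\item\label{FPoi} \emph{Campbell's formula.} Let $(V_i)$ be a Poisson process
with intensity $\mu$. Given $(V_i)$, let $(W_i)$ be independent non-negative
marks, the law of $W_i$ depending only on $V_i$, with
$\E(e^{-\xi W_i}\mid V_i)=1-\psi(V_i)$. The sums $\sum_iW_i\ind{V_i\in A}$ over
disjoint sets $A$ are independent, with Laplace transforms
$\exp(-\int_A\psi\diff\mu)$ at $\xi$. See~\cite[Sections~3.2 and~5.2]{Kingman}.

\item\label{FMes} \emph{Random measures.} On a locally compact separable metric
space, locally finite random measures $\Lambda_N$ converge in distribution to
$\Lambda$, for the vague topology, if and only if $\croc{\Lambda_N,f}$
converges in distribution to $\croc{\Lambda,f}$ for every non-negative
continuous $f$ with compact support. See~\cite[Theorem~16.16]{Kallenberg}.
\end{enumerate}

\end{document}
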